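\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bm}{{\boldsymbol\mu}}
\newcommand{\W}{\mathcal W}

\title[Positivity for triangular partitions]{Positivity of Jack and Jack--Laurent symmetric functions for triangular partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a positivity theorem for products of Jack symmetric functions labelled by triangular partitions, for every positive value of the Calogero--Moser--Sutherland parameter $k$. It implies that the corresponding structure constants are positive and that the corresponding skew functions, as well as the Jack--Laurent symmetric functions at $p_0=\infty$, are $e$-positive.
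\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1989 Stanley \cite{Stanley} asked how much of the positivity of Schur functions is inherited by the Jack symmetric functions $J_\lambda$ with parameter $\alpha$. For the monomial coefficients the answer was given by Knop and Sahi \cite{KS}. For the structure constants Stanley conjectured that $\langle J_\mu J_\nu,J_\lambda\rangle$ is a polynomial in $\alpha$ with non-negative coefficients. Proofs of his product formula in the multiplicity one case have recently been announced by Mickler and by Safonkin (see \cite{Saf}). In general, to our knowledge, even the sign of these numbers for $\alpha>0$ is unknown.

The Jack functions are eigenfunctions of the Calogero--Moser--Sutherland (CMS) operator with parameter $k=-1/\alpha$. Sergeev and Veselov \cite{SV} extended this theory to the algebra $\Lambda^\pm$ generated by the power sums $p_a$ of positive and negative degrees. Their {\it Jack--Laurent symmetric functions} $P^{(k,p_0)}_{\lambda,\mu}$ depend on two partitions and on the dimension $p_0$. At the end of \cite{SV} they asked about the limit $p_0\to\infty$: its existence, its relation to other bases, and the positivity of the limiting bilinear form for $k<0$.

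In this paper we study the other half-line $k>0$. It contains the integer values of $k$, for which the CMS system is algebraically integrable \cite{CV}. Here the bilinear form is indefinite and already the Pieri coefficients take both signs. We show that a strong form of positivity nevertheless holds for the {\it $k$-triangular partitions}, whose diagrams are cut from the quadrant by a line $j+ki=\mathrm{const}$. Boxes on the line itself may be kept or omitted at will. For $k=1$ these are the partitions lying between two consecutive staircases.

Let $Y$ be an auxiliary alphabet and let $*$ be the involution $p_a\mapsto p_{-a}$. Our main result, Theorem \ref{main}, says that if $f$ and $g$ are arbitrary products of Jack functions with $k$-triangular labels, then
$$
\exp\Big(\frac1k\sum_{a>0}a\,p_a(Y)\frac{\partial^2}{\partial p_a\,\partial p_{-a}}\Big)(fg^*)
$$
{\it is a polynomial with non-negative coefficients in $e_a$, $e_a^*$ and $h_a(Y)$}. Here $e_a$ and $h_a$ are the elementary and complete symmetric functions. There is no restriction on the number of factors, on their numbers of rows and columns, or on the classical multiplicities.

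One specialisation of $Y$ gives the Jack--Laurent symmetric functions at $p_0=\infty$. Another gives skew functions and scalar products. For example, for irrational $k>0$ there is exactly one $k$-triangular partition $\tau_n$ of each size $n$, and we obtain
$$
(-1)^n\,\langle J_{\tau_{n_1}}\cdots J_{\tau_{n_r}},\,J_{\tau_{n'_1}}\cdots J_{\tau_{n'_s}}\rangle>0,\qquad n=\sum n_i=\sum n'_j.
$$
We should say plainly that Stanley's conjecture, which concerns $k<0$ and all partitions, is not proved here.

The proof uses the Hilbert scheme of points in the plane, whose relation to Jack functions was found by Nakajima \cite{Nak} and developed by Li, Qin and Wang \cite{LQW}. Our main tool is Haiman's theorem \cite{Haiman} on the isospectral Hilbert scheme. We combine it with a dimension estimate for a fibre product, in the spirit of Bridgeland, King and Reid \cite{BKR}, and with the usual positivity of multidegrees \cite{MS}. Triangular partitions describe the initial ideals of generic sets of points, as was shown by Onn and Sturmfels \cite{OS}; for their combinatorics see \cite{BM}. The closest work on positivity for $k>0$ that we know is by Haglund, Kim, Oh and Yoo \cite{HKOY}. They conjecture $e$-positivity for a single Macdonald polynomial at integer $k$ and prove it for hooks.

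The paper is organised as follows. In section 2 we state the main theorem. In section 3 we find the limit of the Jack--Laurent symmetric functions. In sections 4 and 5 we construct a complete intersection and use its Koszul complex to prove a Macdonald version of the theorem. The main theorem is proved in section 6 and applied to structure constants in section 7. The last section lists some open questions.

\section{Triangular partitions and positivity theorem}

Let $\Lambda=\mathbb R[p_1,p_2,\dots]$ be the algebra of symmetric functions, with the notation of \cite{Ma}. Let $\Lambda^\pm=\Lambda\otimes\Lambda^*$, where $p_a^*=p_{-a}$. For $a>0$ we put
$$
\partial_a=a\frac{\partial}{\partial p_a},\qquad \partial_a^*=a\frac{\partial}{\partial p_{-a}}.
$$
Throughout, $\alpha=-1/k$. We denote by $P_\lambda$ the monic Jack symmetric function and by
$$
J_\lambda=\prod_{\Box\in\lambda}\big(\alpha\,a(\Box)+l(\Box)+1\big)\,P_\lambda
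$$
its integral form, where $a(\Box)$ and $l(\Box)$ are the arm and leg lengths. The function $J_\lambda$ is polynomial in $\alpha$ \cite{KS}, so it is defined for every $k\neq0$.

Fix $k>0$. The {\it content} of the box in row $i$ and column $j$ is
$$
c(i,j)=(j-1)+k(i-1).
$$
A partition $\lambda$ is {\it $k$-triangular} if $c(\Box)\le c(\Box')$ whenever $\Box\in\lambda$ and $\Box'\notin\lambda$. It is {\it strictly $k$-triangular} if all these inequalities are strict. For irrational $k$ the two notions coincide, and the only such partition of $n$ is the set $\tau_n$ of the $n$ boxes of smallest content.

\begin{lemma}\label{hooks}
If $\lambda$ is $k$-triangular, then for every box of $\lambda$ with arm $a$ and leg $l$
\begin{equation}\label{uv}
a+1-kl\ge0,\qquad k(l+1)-a\ge0.
\end{equation}
Both inequalities are strict if $\lambda$ is strictly $k$-triangular.
\end{lemma}
\begin{proof}
For the box $(i,j)$ the two numbers are $c(i,j+a+1)-c(i+l,j)$ and $c(i+l+1,j)-c(i,j+a)$. In each difference the first box lies outside $\lambda$ and the second inside.
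\end{proof}

In particular, $J_\lambda$ is a positive multiple of $P_\lambda$ when $\lambda$ is strictly $k$-triangular.

For a sequence of partitions $\bl=(\lambda^1,\dots,\lambda^r)$ put $J_\bl=J_{\lambda^1}\cdots J_{\lambda^r}$ and $|\bl|=\sum|\lambda^i|$. We call $\bl$ (strictly) $k$-triangular if all its members are. Define the {\it contraction operator}
\begin{equation}\label{W}
\W_Y=\exp\Big(\sum_{a>0}\frac{p_a(Y)}{ka}\,\partial_a\partial_a^*\Big):\ \Lambda^\pm\longrightarrow\Lambda(Y)\otimes\Lambda^\pm,
\end{equation}
where $\Lambda(Y)$ is one more copy of $\Lambda$.

\begin{thm}\label{main}
Let $k>0$ and let $\bl$ and $\bm$ be $k$-triangular sequences. Then in the expansion
\begin{equation}\label{exp}
\W_Y(J_\bl J_\bm^*)=\sum_{\nu,\rho,\sigma}C_{\nu\rho\sigma}\,h_\nu(Y)\,e_\rho\,e_\sigma^*
\end{equation}
all the coefficients $C_{\nu\rho\sigma}$ are non-negative. If both sequences are strictly $k$-triangular and $|\bl|=|\bm|=n$, then the coefficient of $h_1(Y)^n$ is positive.
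\end{thm}

The simplest non-trivial example is the partition $(2)$, which is $k$-triangular exactly when $k\ge1$. We have $J_2=k^{-1}\big((k-1)e_1^2+2e_2\big)$ and
$$
\W_Y(J_2J_2^*)=J_2J_2^*+\frac4k\,h_1(Y)\,e_1e_1^*+\frac{2}{k^3}\big((k-1)h_1(Y)^2+2h_2(Y)\big).
$$
So in this case the conclusion holds for $k\geq1$ and fails for $k<1$.

\section{Jack--Laurent symmetric functions at $p_0=\infty$}

In this section $k$ is irrational. Put
$$
\mathcal H=\sum_{a,b>0}p_{a+b}\partial_a\partial_b-k\sum_{a,b>0}p_ap_b\partial_{a+b}+(1+k)\sum_{a>0}ap_a\partial_a,
$$
and let $\mathcal H^*$ be the same operator in the variables $p_{-a}$. Let $\mathcal N$ be the degree operator for the grading of $\Lambda^\pm$ in which both $p_a$ and $p_{-a}$ have degree $a$; we call this degree the {\it size}. The Laurent CMS operator of \cite{SV} is
\begin{equation}\label{L}
\mathcal L=\mathcal H+\mathcal H^*-kp_0\,\mathcal N-2\sum_{a,b>0}p_{a-b}\,\partial_a\partial_b^*.
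\end{equation}

We use the following facts from sections 4--6 of \cite{SV}. The functions $P_{\lambda,\mu}=P^{(k,p_0)}_{\lambda,\mu}$ are rational in $p_0$, with $P_{\lambda,\emptyset}=P_\lambda$ and $P_{\emptyset,\mu}=P_\mu^*$. They are eigenfunctions of $\mathcal L$ with eigenvalues
$$
\varepsilon(\lambda)+\varepsilon(\mu)-kp_0(|\lambda|+|\mu|),\qquad \varepsilon(\lambda)=\sum_i\big(\lambda_i^2+k(2i-1)\lambda_i\big).
$$
They satisfy the Pieri formula
\begin{equation}\label{pieri}
p_1P_{\lambda,\mu}=\sum_xV(x)P_{\lambda+x,\mu}+\sum_yU(y)P_{\lambda,\mu-y},
\end{equation}
where $x$ and $y$ are the added and removed boxes, and the coefficients $V(x)$ are non-zero and independent of $\mu$ and $p_0$.

The next statement is elementary. It gives the limit whose existence was conjectured in \cite{SV}. At $k=-1$ its right hand side is Koike's formula \cite{Koike}.

\begin{proposition}\label{limit}
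Let $\Omega=\sum_{a>0}(ka)^{-1}\partial_a\partial_a^*$. Then
$$
P^{(k,\infty)}_{\lambda,\mu}:=\lim_{p_0\to\infty}P^{(k,p_0)}_{\lambda,\mu}=e^{\Omega}(P_\lambda P_\mu^*).
$$
\end{proposition}
\begin{proof}
We first show, by induction on $|\lambda|$, that $P_{\lambda,\mu}$ equals $P_\lambda P_\mu^*$ plus terms of smaller size. This is clear for $\lambda=\emptyset$. For generic $p_0$ the eigenvalues of the functions on the right of (\ref{pieri}) are distinct. Let $\varphi$ be a polynomial equal to $1$ at the eigenvalue of $P_{\lambda+x,\mu}$ and to $0$ at the others, so that
$$
V(x)P_{\lambda+x,\mu}=\varphi(\mathcal L)(p_1P_{\lambda,\mu}).
$$
The last sum in (\ref{L}) lowers the size. Hence the top component of the right hand side is
$$
\varphi(\mathcal H+\mathcal H^*-kp_0\mathcal N)\sum_{x'}V(x')P_{\lambda+x'}P_\mu^*=V(x)P_{\lambda+x}P_\mu^*,
$$
which completes the induction.

Next, we have
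$$
e^{-\Omega}p_ae^{\Omega}=p_a-k^{-1}\partial_a^*,\qquad e^{-\Omega}p_{-a}e^{\Omega}=p_{-a}-k^{-1}\partial_a.
$$
This conjugation adds $2p_0\sum\partial_a\partial_a^*$ to $-kp_0\mathcal N$, which cancels the terms with $a=b$ in (\ref{L}). Therefore
$$
e^{-\Omega}\mathcal Le^{\Omega}=\mathcal H+\mathcal H^*-kp_0\mathcal N+\mathcal R,
$$
where $\mathcal R$ lowers the size and does not depend on $p_0$.

Let $d=|\lambda|+|\mu|$ and write $e^{-\Omega}P_{\lambda,\mu}=\sum_{j\le d}Q_j$, where $Q_j$ has size $j$ and $Q_d=P_\lambda P_\mu^*$. For $j<d$ the eigenvalue equation says that
$$
\big(\mathcal H+\mathcal H^*-\varepsilon(\lambda)-\varepsilon(\mu)+kp_0(d-j)\big)Q_j
$$
is the component of size $j$ of $-\mathcal R\sum_{i>j}Q_i$. The space of elements of size $j$ is finite-dimensional, so descending induction gives $Q_j=O(p_0^{-1})$ for all $j<d$.
\end{proof}

If $Y$ is the single letter $1$, then $\W_Y=e^\Omega$ and $h_\nu(Y)=1$. Thus Theorem \ref{main} has the following consequence.

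\begin{corollary}\label{JL}
For irrational $k>0$ and $k$-triangular $\lambda$ and $\mu$, the function $P^{(k,\infty)}_{\lambda,\mu}$ is a polynomial in $e_a$, $e_a^*$ with non-negative coefficients.
\end{corollary}

For instance, $P^{(k,\infty)}_{1,1}=e_1e_1^*+k^{-1}$ and $P^{(k,\infty)}_{1^2,1}=e_2e_1^*+k^{-1}e_1$.

\section{Isospectral Hilbert schemes and a complete intersection}

Let $H_n$ be the Hilbert scheme of $n$ points in the plane $\mathbb C^2$ with coordinates $x,y$. It is smooth and irreducible of dimension $2n$. The {\it isospectral Hilbert scheme} $X_n$ is the reduced subscheme of $H_n\times(\mathbb C^2)^n$ consisting of the tuples $(\xi;z_1,\dots,z_n)$ such that $z_1+\dots+z_n$ is the cycle of $\xi$.

The torus $T=(\mathbb C^*)^2$ acts on these spaces. We record bidegrees by monomials in $q,t$, so that $x$ has bidegree $q$ and $y$ has bidegree $t$. The fixed points in $H_n$ are the monomial ideals $I_\lambda$, where the monomials outside $I_\lambda$ are $x^{j-1}y^{i-1}$ with $(i,j)\in\lambda$. We need the following known results.

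\smallskip
(A) (Ellingsrud and Str\o mme \cite{ES}.) The cotangent space of $H_n$ at $I_\lambda$ has character
$$
\sum_{\Box\in\lambda}\big(q^{a(\Box)+1}t^{-l(\Box)}+q^{-a(\Box)}t^{l(\Box)+1}\big).
$$

(B) (Brian\c con \cite{Br}.) The subschemes of length $b$ supported at a given point form an irreducible variety of dimension $b-1$, in which the curvilinear subschemes are dense.

\smallskip
(C) (Haiman \cite{Haiman}.) The variety $X_n$ is Cohen--Macaulay, and is finite and flat of degree $n!$ over $H_n$. The coordinate ring of its fibre over $I_\lambda$ is a bigraded $S_n$-module, whose Frobenius characteristic is the modified Macdonald polynomial $\tilde H_\lambda(q,t)$.

\smallskip
We also use two simple local facts (see \cite[section 3]{Haiman}). First, near a point at which the cycle has multiplicities $b_1,b_2,\dots$, the variety $X_n$ is the product of the varieties $X_{b_1},X_{b_2},\dots$ Second, the open subset of $X_b$ on which $y$ generates the algebra $\mathcal O_\xi$ is an affine space. Its coordinates are $y_1,\dots,y_b$ and the coefficients of a polynomial $f$ of degree less than $b$, with
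\begin{equation}\label{chart}
I_\xi=\Big(\prod_{a=1}^b(y-y_a),\ x-f(y)\Big),\qquad z_a=(f(y_a),y_a).
\end{equation}

Now fix sequences $\bl=(\lambda^1,\dots,\lambda^r)$ and $\bm=(\mu^1,\dots,\mu^s)$. Put $n_i=|\lambda^i|$, $n'_j=|\mu^j|$, $n=|\bl|$, $n'=|\bm|$ and $N=n+n'$. Let
$$
X=S_n\times_{S_{n_1}\times\dots\times S_{n_r}}(X_{n_1}\times\dots\times X_{n_r}).
$$
A point of $X$ consists of subschemes $\xi_1,\dots,\xi_r$, marked points $z_a=(x_a,y_a)$ with $1\le a\le n$, and an assignment of each marked point to one of the subschemes, such that the cycle of $\xi_i$ is the sum of the points assigned to it. Define $X'$ in the same way from $\bm$, with subschemes $\xi'_j$ and marked points $z'_a=(x'_a,y'_a)$. By (C), the product $X\times X'$ is Cohen--Macaulay of pure dimension $2N$, and the projection
$$
\pi:X\times X'\longrightarrow H=\prod_iH_{n_i}\times\prod_jH_{n'_j}
$$
is finite and flat.

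For $0\le m\le\min(n,n')$ let $Z_m\subset X\times X'$ be the zero scheme of the functions
\begin{equation}\label{eqs}
\begin{gathered}
x_a-x'_a,\quad y_a-y'_a\quad(1\le a\le m),\\
y_a\quad(m<a\le n),\qquad y'_a\quad(m<a\le n').
\end{gathered}
\end{equation}
There are exactly $N$ of them. We call the marked points with $a\le m$ {\it paired} and the others {\it unpaired}. The group
$$
G=S_m\times S_{n-m}\times S_{n'-m}
$$
acts on $Z_m$ over $H$, where $S_m$ permutes the paired points on both sides simultaneously.

\begin{proposition}\label{ci}
The scheme $Z_m$ has pure dimension $N$, so the functions (\ref{eqs}) form a regular sequence at each of its points. At a general point of each irreducible component $Z_m$ is smooth, and the stabiliser of this point in $G$ is conjugate to a Young subgroup $S_\nu\times S_\rho\times S_\sigma$.
\end{proposition}
\begin{proof}
At a point of $Z_m$ divide the $N$ marked points into {\it clusters} according to their position in the plane. We stratify $Z_m$ by fixing this division and the assignment of marked points to subschemes. A point of a stratum is determined by the positions of the clusters and by the local pieces of the subschemes $\xi_i,\xi'_j$ at these positions. By (B) the strata are irreducible.

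Consider a cluster of $u$ marked points, through which $v$ of the subschemes pass. By (B) the local pieces depend on $u-v$ parameters. If all points of the cluster are paired, then $v\ge2$ and the position depends on two parameters. Otherwise the cluster lies on the line $y=0$, so the position depends on one parameter, while $v\ge1$. In both cases the cluster contributes at most $u$ to the dimension. Equality holds only for the following two types.

\smallskip
{\it Type I:} all points are paired, and exactly one $\xi_i$ and one $\xi'_j$ pass through the cluster.

{\it Type II:} exactly one subscheme passes through the cluster, so that all its points are unpaired.

\smallskip
Hence $\dim Z_m\le N$. Every component has dimension at least $2N-N$, so $Z_m$ has pure dimension $N$. The sequence (\ref{eqs}) is regular because $X\times X'$ is Cohen--Macaulay.

At a general point of a component all clusters are of type I or II. By (B) we may assume that every local piece is curvilinear and has $y$ as a generator of its algebra. We may also assume that the two pieces in a cluster of type I have different tangents if their common length $b$ is at least $2$. Locally $Z_m$ is a product over the clusters, and we examine each factor in the coordinates (\ref{chart}).

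For type II the equations are $y_1=\dots=y_b=0$, which define a smooth scheme. For type I with $b=1$ we get the diagonal in $\mathbb C^2\times\mathbb C^2$. For type I with $b\ge2$ the equations are
$$
y_a=y'_a,\qquad g(y_a)=0,\qquad a=1,\dots,b,
$$
where $g$ is the difference of the two polynomials $f$ in (\ref{chart}). Since the tangents are different, $g$ has a simple zero at the cluster. This zero is an analytic function $\eta(g)$ of the coefficients, and nearby $g(y)$ is $y-\eta(g)$ times a unit. So the equations become $y_a=y'_a=\eta(g)$, and again define a smooth scheme.

Finally, in a cluster of either type the marked points from the same side are assigned to the same subscheme. Therefore an element of $G$ fixes our point if and only if it preserves every cluster, and these elements form a Young subgroup.
\end{proof}

\section{Koszul complex and Macdonald polynomials}

For a bigraded $G$-module we define the Frobenius characteristic $\mathrm{ch}$ using the power sums $p_a(Y)$, $p_a$ and $p_{-a}$ for the three factors of $G$. Let $\omega$ be the involution of $\Lambda^\pm$ given by $p_{\pm a}\mapsto(-1)^{a-1}p_{\pm a}$; it does not act on $\Lambda(Y)$.

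Let $K_\lambda$ be obtained from $\omega\tilde H_\lambda(q,t)$ by the substitution $p_a\mapsto(1-t^a)p_a$. By the definition of $\tilde H_\lambda$, this is a multiple of Macdonald's integral form:
$$
K_\lambda=(-t)^{|\lambda|}\,t^{\sum(i-1)\lambda_i}\,J_\lambda(q,t^{-1}).
$$
Consequently
\begin{equation}\label{jacklim}
\lim_{q\to1}\ (1-t)^{-|\lambda|}K_\lambda\big|_{t=q^k}=J_\lambda.
\end{equation}
For $k<0$ this is the standard limit \cite[VI.10]{Ma}. The coefficients of $K_\lambda$ are polynomials in $q,t$. So this case shows that their Taylor series at $q=t=1$ have no terms of degree less than $|\lambda|$, and it determines the terms of degree $|\lambda|$. Hence (\ref{jacklim}) holds for all $k\ne0$.

Put $K_\bl=\prod K_{\lambda^i}$ and let $\Phi_m(q,t)$ be the component of degree $m$ in $Y$ of
\begin{equation}\label{Wqt}
\exp\Big(\sum_{a>0}\frac{1-q^a}{1-t^a}\,\frac{p_a(Y)}{a}\,\partial_a\partial_a^*\Big)(K_\bl K_\bm^*).
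\end{equation}

Let $o\in H$ be the fixed point with coordinates $I_{\lambda^i}$, $I_{\mu^j}$. By (C) the fibre of $\pi_*\mathcal O$ at $o$ is $E\otimes E'$, where $E$ and $E'$ are modules over $S_n$ and $S_{n'}$ with characteristics $\prod\tilde H_{\lambda^i}$ and $\prod\tilde H_{\mu^j}$. Let $V$ be the bigraded permutation $G$-module with a basis labelled by the functions (\ref{eqs}).

\begin{lemma}\label{euler}
We have
$$
\sum_{i=0}^N(-1)^i\,\mathrm{ch}\big(E\otimes E'\otimes\textstyle\bigwedge^iV\big)=\omega\,\Phi_m(q,t).
$$
\end{lemma}
\begin{proof}
For a partition $\rho$ write $(t)_\rho=\prod(1-t^{\rho_i})$ and $\partial_\rho=\prod\partial_{\rho_i}$. Let $\chi,\chi'$ be the bigraded characters of $E,E'$. The alternating trace of an element of $G$ with cycle types $\nu,\rho,\sigma$ is
$$
\chi(\nu\cup\rho)\,\chi'(\nu\cup\sigma)\,(q)_\nu(t)_\nu(t)_\rho(t)_\sigma.
$$
On the other hand, $\omega K_\bl=\sum_\kappa\chi(\kappa)(t)_\kappa\,p_\kappa/z_\kappa$, so that
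$$
\partial_\nu\,\omega K_\bl=(t)_\nu\sum_\rho\chi(\nu\cup\rho)\,(t)_\rho\,\frac{p_\rho}{z_\rho},
$$
and similarly for $K_\bm^*$. Therefore the left hand side in the lemma equals
$$
\sum_{|\nu|=m}\frac{p_\nu(Y)}{z_\nu}\,\frac{(q)_\nu}{(t)_\nu}\,\partial_\nu\partial_\nu^*\ \omega(K_\bl K_\bm^*).
$$
This is $\omega\Phi_m$, because $\omega$ commutes with $\partial_a\partial_a^*$.
\end{proof}

We now pass to a neighbourhood of $o$. For each partition $\lambda$ in $\bl$ or $\bm$ take a $T$-stable affine neighbourhood of $I_\lambda$ in $H_{|\lambda|}$. Lift the fibre at $I_\lambda$ of the direct image of $\mathcal O_{X_{|\lambda|}}$ to a space of sections, equivariantly under $T\times S_{|\lambda|}$. These sections trivialise the bundle outside a closed $T$-stable set not containing $I_\lambda$. We remove this set by inverting a bihomogeneous function that does not vanish at $I_\lambda$.

Let $U=\operatorname{Spec}R$ be the product of the resulting neighbourhoods. Then $R$ is a bigraded regular domain, and $\Gamma(U,\pi_*\mathcal O)=R\otimes E\otimes E'$. By Proposition \ref{ci} the Koszul complex
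\begin{equation}\label{koszul}
0\to R\otimes E\otimes E'\otimes{\textstyle\bigwedge^N}V\to\dots\to R\otimes E\otimes E'\to M\to0
\end{equation}
is a $G$-equivariant bigraded free resolution of $M=\Gamma(U,\pi_*\mathcal O_{Z_m})$.

Up to this point the partitions were arbitrary. Triangularity enters only through the next lemma.

\begin{lemma}\label{chi}
Let $\bl$ and $\bm$ be $k$-triangular. To each finitely generated bigraded $R$-module $L$ one can attach a function $\kappa_L(q)\ge0$ on the interval $0<q<1$, additive in exact sequences, with the following properties.

{\rm (i)} If $L$ is free with generators of bidegrees $q^{a_i}t^{b_i}$, then $\kappa_L(q)=\sum q^{a_i+kb_i}$.

{\rm (ii)} If the support of $L$ has codimension at least $N$, then
$$
\lim_{q\to1}(1-q)^{-N}\kappa_L(q)=\sum_{\mathfrak p}d(\mathfrak p)\operatorname{length}L_{\mathfrak p}.
$$
Here $\mathfrak p$ runs over the bihomogeneous primes of height $N$, and the numbers $d(\mathfrak p)\ge0$ do not depend on $L$.

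{\rm (iii)} If $\bl$ and $\bm$ are strictly $k$-triangular, then all $d(\mathfrak p)$ are positive.
\end{lemma}
\begin{proof}
Give the bidegree $q^at^b$ the real {\it weight} $a+kb$. Let $\mathfrak m$ be the ideal of $o$. By (A) and Lemma \ref{hooks} all weights of $\mathfrak m/\mathfrak m^2$ are non-negative. Every non-zero bihomogeneous element of $R$ has a non-zero image in some $\mathfrak m^j/\mathfrak m^{j+1}$, so all weights of $R$ are non-negative. Let $R_0$ be the subring of weight zero. In the strict case the same argument shows that all weights of $\mathfrak m$ are positive, so $R_0=\mathbb C$.

Let $F$ be the field of fractions of $R_0$ and $S=F\otimes_{R_0}R$. This is a regular finitely generated $F$-algebra, graded by non-negative weights, with $S_0=F$. It is therefore a polynomial ring over $F$ in variables of positive weights $w_1,\dots,w_e$. Define
$$
\kappa_L(q)=\prod_{i=1}^e(1-q^{w_i})\ \sum_w q^w\dim_F(F\otimes_{R_0}L)_w.
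$$
The series converges for $0<q<1$. Non-negativity and (i) are clear, and additivity holds because localisation is exact.

Let $\mathfrak p$ be a bihomogeneous prime of height $h$. If $\mathfrak p\cap R_0\neq0$, then $\kappa_{R/\mathfrak p}=0$; this cannot happen in the strict case. Otherwise $\mathfrak pS$ is a prime of height $h$. Replacing it by an initial monomial ideal changes neither the Hilbert series nor the dimension of the quotient. The monomials outside a monomial ideal form a finite disjoint union of translated coordinate orthants. So the Hilbert series of $S/\mathfrak pS$ is a finite sum of terms
$$
q^w\prod_{i\in I}(1-q^{w_i})^{-1},
$$
in which the largest cardinality of $I$ is $e-h$. Hence $\kappa_{R/\mathfrak p}(q)\sim d(\mathfrak p)(1-q)^h$ as $q\to1$, with $d(\mathfrak p)>0$.

A module $L$ as in (ii) has a finite filtration whose quotients are shifts of modules $R/\mathfrak p$, with $\mathfrak p$ bihomogeneous of height at least $N$. A prime of height $N$ occurs in it $\operatorname{length}L_{\mathfrak p}$ times. This proves (ii) and (iii).
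\end{proof}

For an irreducible $G$-module $\psi$ put $M_\psi=\operatorname{Hom}_G(\psi,M)$. Applying $\kappa$ to the isotypic components of (\ref{koszul}) and using Lemma \ref{euler}, we obtain
\begin{equation}\label{key}
\omega\,\Phi_m(q,q^k)=\sum_\psi\kappa_{M_\psi}(q)\ \mathrm{ch}\,\psi.
\end{equation}
Each $\mathrm{ch}\,\psi$ is a product of three Schur functions, and $\omega$ permutes such products. This proves the Macdonald version of our result.

\begin{thm}\label{mac}
Let $k>0$, $0<q<1$ and $t=q^k$. If $\bl$ and $\bm$ are $k$-triangular, then the function (\ref{Wqt}) is a linear combination of the products $s_\nu(Y)s_\rho s_\sigma^*$ with non-negative coefficients.
\end{thm}

\section{Proof of the positivity theorem}

We let $q\to1$ in (\ref{key}). Then $(1-q^a)/(1-q^{ka})\to1/k$. By (\ref{jacklim}), the limit of $(1-q)^{-N}\Phi_m(q,q^k)$ is $k^N$ times the component $\W_Y(J_\bl J_\bm^*)_m$ of degree $m$ in $Y$.

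The support of $M$ is $\pi(Z_m)\cap U$. Since $\pi$ is finite, all its irreducible components have codimension $N$. So Lemma \ref{chi} gives
\begin{equation}\label{final}
k^N\,\omega\,\W_Y(J_\bl J_\bm^*)_m=\sum_{\mathfrak p}d(\mathfrak p)\,F_{\mathfrak p},\qquad
F_{\mathfrak p}=\sum_\psi\operatorname{length}(M_\psi)_{\mathfrak p}\ \mathrm{ch}\,\psi,
\end{equation}
where $\mathfrak p$ runs over the ideals of these components.

Let $B$ be the component with ideal $\mathfrak p$. By Proposition \ref{ci} the scheme $Z_m$ is generically reduced, so over a dense open subset of $B$ it is a finite \'etale covering. Hence the length of $(M_\psi)_{\mathfrak p}$ is the multiplicity of $\psi$ in the permutation representation of $G$ on a general fibre. In other words, $F_{\mathfrak p}$ is the characteristic of this representation.

By the same proposition the stabilisers of points in a general fibre are Young subgroups. An orbit with stabiliser $S_\nu\times S_\rho\times S_\sigma$ contributes $h_\nu(Y)h_\rho h_\sigma^*$ to $F_{\mathfrak p}$. Thus the right hand side of (\ref{final}) is a non-negative combination of such products. Applying $\omega$ we get the first claim of Theorem \ref{main}.

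Now let both sequences be strictly $k$-triangular and $m=n=n'$. Take $n$ distinct points in the plane. Distribute them among $\xi_1,\dots,\xi_r$, and a second time among $\xi'_1,\dots,\xi'_s$. Such configurations form an open subset of $Z_n$ on which $G=S_n$ acts freely. If the points are in general position, then each $\xi_i$ and each $\xi'_j$ is a general point of its Hilbert scheme. Since $U$ is a product of dense open sets, the configuration then lies over $U$.

So for some $\mathfrak p$ the function $F_{\mathfrak p}$ contains $h_1(Y)^n$ with a positive coefficient. By Lemma \ref{chi}(iii) we have $d(\mathfrak p)>0$, and all other contributions are non-negative. Theorem \ref{main} is proved. \qed

\section{Bilinear form and structure constants}

The Jack functions are orthogonal for the bilinear form on $\Lambda$ given by
$$
\langle p_\rho,p_\sigma\rangle=\delta_{\rho\sigma}\,z_\rho\,(-k)^{-l(\rho)}.
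$$
It is the limit as $p_0\to\infty$ of the restriction to $\Lambda$ of the form studied in \cite{SV}. For $k>0$ it is indefinite in every degree $n\geq2$. The operator $g^\perp$ adjoint to multiplication by $g$ is obtained from $g$ by the substitution $p_a\mapsto\alpha\partial_a$.

\begin{thm}\label{form}
Let $k>0$ and let $\bl$ and $\bm$ be $k$-triangular. Then
$$
(-1)^{|\bm|}J_\bm^\perp J_\bl
$$
is a polynomial in the elementary symmetric functions with non-negative coefficients. If both sequences are strictly $k$-triangular and $|\bl|=|\bm|=n$, then
$$
(-1)^n\langle J_\bl,J_\bm\rangle>0.
$$
\end{thm}
\begin{proof}
In (\ref{exp}) put $p_a(Y)=(-1)^{a-1}$, so that $h_1(Y)=1$ and $h_a(Y)=0$ for $a\ge2$. The contraction operator becomes
$$
\exp\Big(\sum_{a>0}(-1)^a\alpha\,\partial_a\frac{\partial}{\partial p_{-a}}\Big).
$$
Now set all $p_{-a}=0$. By Taylor's formula the left hand side of (\ref{exp}) turns into $(-1)^{|\bm|}J_\bm^\perp J_\bl$. Both claims follow from Theorem \ref{main}.
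\end{proof}

\begin{corollary}\label{LR}
Let $\lambda,\mu^1,\dots,\mu^s$ be strictly $k$-triangular, with $|\lambda|=\sum|\mu^j|$. Then the coefficient of $J_\lambda$ in $J_{\mu^1}\cdots J_{\mu^s}$, a rational function of the parameter, is regular and positive at $k$. The same is true for the monic functions $P$.
\end{corollary}
\begin{proof}
The coefficient is $\langle J_\lambda,J_\bm\rangle/\langle J_\lambda,J_\lambda\rangle$. By Theorem \ref{form} both scalar products are non-zero and have sign $(-1)^{|\lambda|}$. By Lemma \ref{hooks} the passage to monic functions multiplies it by a positive number.
\end{proof}

For example, the coefficient of $J_{321}$ in $J_{21}^2$ is (see \cite{Mic})
$$
\frac{6\alpha(2+11\alpha+2\alpha^2)}{(1+2\alpha)(2+\alpha)(2+3\alpha)(3+2\alpha)}.
$$
The two partitions are both strictly $k$-triangular exactly when $2/3<k<3/2$. The coefficient is positive on this interval, equals $42$ at $k=1$, and changes sign at both ends. So here the range of $k$ in the corollary cannot be extended in either direction.

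\begin{corollary}
For irrational $k>0$ the products $J_{\tau_{\rho_1}}J_{\tau_{\rho_2}}\cdots$, where $\rho$ runs over the partitions of $n$, form a basis of the degree $n$ part of $\Lambda$. All entries of the Gram matrix of this basis are non-zero and have sign $(-1)^n$.
\end{corollary}
\begin{proof}
The substitution $p_a\mapsto u$ for all $a$ sends $J_\lambda$ to $\prod_{\Box\in\lambda}(u+\alpha c(\Box))$, see \cite{Stanley}. Comparing the terms linear in $u$, we see that the coefficient of $p_n$ in $J_{\tau_n}$ is the product of the numbers $\alpha c(\Box)$ over all boxes except $(1,1)$. It is non-zero, so the functions $J_{\tau_n}$ generate $\Lambda$ freely. The rest is Theorem \ref{form}.
\end{proof}

\section{Some open questions}

Corollary \ref{JL} concerns only $p_0=\infty$. The two examples computed in \cite{SV} can be written as
$$
P^{(k,p_0)}_{1,1}=e_1e_1^*+\frac{p_0}{kp_0-1-k},\qquad
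P^{(k,p_0)}_{1^2,1}=e_2e_1^*+\frac{p_0-1}{kp_0-1-2k}\,e_1.
$$
Is $P^{(k,p_0)}_{\lambda,\mu}$ with $k$-triangular $\lambda,\mu$ always $e$-positive when $p_0$ is real and larger than all its poles?

Corollary \ref{LR} shows that the Jack structure constant of a strictly $k$-triangular triple is never identically zero. Is there a natural Littlewood--Richardson tableau attached to such a triple, and a combinatorial rule for the coefficients in (\ref{exp})?

Finally, Proposition \ref{ci} and the resolution (\ref{koszul}) hold for all partitions. For $k<0$, however, exactly half of the weights (\ref{uv}) are negative, and the proof of Lemma \ref{chi} breaks down. A further idea is needed to reach Stanley's conjecture in this way.

\end{document}
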